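\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\Peel}{\textsc{Peel}}
\newcommand{\Repair}{\textsc{Repair}}
\newcommand{\Decompose}{\textsc{Decompose}}
\newcommand{\Install}{\textsc{Install}}

\title{Directed Expander Decompositions via Batched Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sulser and Probst Gutenberg showed that an expander decomposition of an $m$-edge directed graph can be computed in time $\tilde O(m/\phi)$ and maintained under edge deletions in amortized time $\tilde O(1/\phi^2)$. Their proof rests on a dynamic flow algorithm, push-pull-relabel.

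We give a short, self-contained proof that uses no dynamic flow algorithm. The paths that repair an embedded expander are kept in $O(\log m)$ batches, each found by one static run of push-relabel. A path that breaks is requested again, and a binary counter on the requests decides which batches to recompute. The bounds improve as well: the factor $\log^{20} m$ in the initialization time becomes $\log^7 m$, and the factor $\log^{28} m$ in the update time becomes $\log^{12} m$.
\end{abstract}

\section{Introduction}

An expander decomposition cuts a graph into well-connected parts at the price of few edges. Since its use in the Laplacian solver of Spielman and Teng \cite{ST04}, it has become a standard first step in algorithms for cuts, flows and distances. For undirected graphs, Saranurak and Wang \cite{SW19} gave a near-linear time construction. The directed notion, due to \cite{BPS20}, pays only for the edges that must be removed to put the parts in a topological order.

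\begin{definition}[Directed Expander Decomposition]\label{def:ed}
Let $G$ be a directed graph with $e(G)$ edges. A partition $\mathcal X$ of its vertices and a set $E^r$ of its edges form a $(\beta,\phi)$-expander decomposition if
\begin{enumerate}
\item $G[X]$ is a $\phi$-expander for every $X\in\mathcal X$,
\item $|E^r|\le\beta\phi\cdot e(G)$, and
\item the parts can be ordered so that every edge outside $E^r$ that joins two parts points forward.
\end{enumerate}
\end{definition}

The algorithms of \cite{BPS20,HKPW23} maintain such decompositions under edge deletions with subpolynomial overhead. Sulser and Probst Gutenberg \cite{SP25} reduced the overhead to polylogarithmic. They work with $(\beta,\phi,\psi)$-expander decompositions, in which every part also has a \emph{witness}, an embedded $\psi$-expander (Definition~\ref{def:aug}). Later work \cite{FLL25,Vau26} sharpened the static bounds but does not treat deletions. Appendix~\ref{sec:prev} discusses these results and the origin of the ideas that we use.

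\subsection{Our Contribution}

We give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all $0<\phi\le c/\log^4 m$ and $0<\psi\le c/\log^3 m$. For a directed $m$-edge graph $G$ undergoing edge deletions, a randomized data structure explicitly maintains an
\[
\bigl(O(\log^9 m/\psi),\ \Omega(\phi\psi/\log^4 m),\ \psi\bigr)\text{-expander decomposition}
\]
of $G$, together with its witnesses. Initialization takes time $O(m\log^7 m/\phi)$. For every $t$, the first $t$ deletions take total time $O(t\log^{12} m/\phi^2)$. These guarantees hold with high probability, also against an adaptive adversary.
\end{theorem}

The choice $\psi=c/\log^8 m$ gives the parameters $(O(\log^{17}m),\,\Omega(\phi/\log^{12}m),\,\Theta(1/\log^8 m))$. This implies the main theorem of \cite{SP25}, which has first parameter $O(\log^{19}m)$, assumes $\phi=O(1/\log^{12}m)$, and has initialization time $O(m\log^{20}m/\phi)$ and amortized update time $O(\log^{28}m/\phi^2)$.

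The proof needs two standard tools: the cut-matching game and static push-relabel with bounded height. We prove both in the form that we use.

\subsection{Applications}

Some applications, such as the min-cost flow algorithm of \cite{vdB24}, need the decomposition to \emph{refine} over time: parts only split, and an edge leaves $E^r$ only by being deleted. Our data structure has this property except when it restarts, which it does each time the number of edges has halved. If the restarts are omitted, the decomposition refines over the entire deletion sequence, and Theorem~\ref{thm:main} holds with $|E^r|$ bounded in terms of $m$ in place of $e(G)$.

\subsection{Our Techniques}

\paragraph{High-Level Strategy.} As in \cite{HKPW23,SP25}, we embed an expander $H$ into the graph. When the path of an arc of $H$ breaks, each of its two ends requests several replacement paths, whose other ends may be anywhere as long as they are spread out. If all requests can be served, the graph still expands. If not, we find a sparse cut and peel off its smaller side, which breaks further paths.

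\paragraph{The Difficulty in \cite{HKPW23,SP25}.} Replacement paths break too. In \cite{HKPW23}, the repaired witness is treated as a new witness and is repaired in turn, so the losses multiply over the levels of a batching scheme. In \cite{SP25}, the replacement paths form a flow that is adjusted after each change. Deleting an edge leaves a deficit at its head, so the labels of push-relabel must be able to fall as well as rise. Controlling this is the main work of that paper.

\paragraph{The Batched Repair Framework.} We never adjust a flow, and we never replace $H$ by the repaired witness. When a replacement path breaks, its request goes back into a queue. Requests leave the queue one at a time and are served by the logarithmic method \cite{BS80}: the $k$-th request is merged with the $j$ smallest batches, where $2^j$ is the largest power of two dividing $k$, and the merged batch is routed from scratch. Each batch ignores all the others. With $L=O(\log m)$ batches, the congestion and the number of paths ending in any one place grow by a factor $L$. Asking for $8L$ replacements per broken arc makes up for the latter.

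\paragraph{A Sketch of the Runtime.} Requests cause cuts and cuts cause requests, but this feedback is easy to bound. Peeling off volume $s$ creates $\tilde O(s)$ requests, because a path between surviving ends that visits the peeled side crosses the cut in both directions, and one direction is sparse. Since we always peel the smaller side, the total peeled volume is $O(m\log m)$. A deletion creates $\tilde O(1/\phi)$ requests, and each request costs amortized time $\tilde O(1/\phi)$.

\paragraph{Roadmap.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:framework} presents the framework, and Section~\ref{sec:decomp} derives Theorem~\ref{thm:main} from it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.} Graphs are directed and may have parallel edges and loops. The input graph initially has $m\ge2$ edges and no isolated vertices. Logarithmic factors and the phrase ``with high probability'' refer to this $m$, also when we work in a subgraph. Every edge has two \emph{ports}, one at its tail and one at its head. The degree $\deg_G(v)$ is the number of ports at $v$, and $\vol_G(S)=\sum_{v\in S}\deg_G(v)$. We write $e_G(S,S')$ for the number of edges from $S$ to $S'$.

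\paragraph{Expanders.} The \emph{volume of a cut} $(S,\bar S)$ is $s=\min\{\vol_G(S),\vol_G(\bar S)\}$. The cut is \emph{$\eps$-sparse} if $s>0$ and $e_G(S,\bar S)\le\eps s$. Only edges from $S$ to $\bar S$ count here. The graph is a \emph{$\phi$-expander} if $e_G(S,\bar S)\ge\phi s$ for every cut.

\begin{fact}\label{fact:halving}
Let a partition of a graph with $N$ ports evolve by edge deletions and by splitting parts along cuts. Measure each cut in the subgraph that its part induces at that time. Then the volumes of all these cuts sum to at most $N\log_2N$.
\end{fact}
\begin{proof}
Charge each cut to the ports on its smaller side. Afterwards a charged port either lies in no induced subgraph, or lies in one with at most half the previous volume. So it is charged at most $\log_2N$ times.
\end{proof}

\paragraph{Graph Embeddings.} An \emph{embedding} $\Pi$ of $W$ into $G$ maps each edge $(u,v)$ of $W$ to a simple path from $u$ to $v$ in $G$, which is empty if $u=v$. A \emph{link} from port $p$ to port $q$ is such a path from the vertex of $p$ to the vertex of $q$, labelled with $p$ and $q$. The \emph{congestion} of a family of paths is the largest number of them that share an edge.

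\paragraph{Expander Decompositions with Witnesses.} We use the notion from \cite{SP25}.

\begin{definition}\label{def:aug}
A \emph{$(\phi,\psi)$-witness} for $G$ is a $\psi$-expander $W$ on the vertices of $G$ with $\deg_G\le\deg_W\le\deg_G/\psi$, together with an embedding $\Pi$ of $W$ into $G$ of congestion at most $\psi/\phi$. A \emph{$(\beta,\phi,\psi)$-expander decomposition} is a $(\beta,\phi)$-expander decomposition with a $(\phi,\psi)$-witness for each $G[X]$.
\end{definition}

Every edge of $W$ across a cut has a path across that cut, so a graph with a $(\phi,\psi)$-witness is a $\phi$-expander.

\paragraph{The Cut-Matching Game.} We need only the basic form of the game. Appendix~\ref{sec:game} contains its proof.

\begin{lemma}[\cite{KRV09,Lou10}]\label{lem:game}
For some $T=\Theta(\log^2m)$ there is a randomized strategy for the following game on a ground set of even size $N\le2m$. In each of $T$ rounds, the strategy splits the set into halves $A,\bar A$. It then receives arbitrary perfect matchings from $A$ to $\bar A$ and from $\bar A$ to $A$. Let $H$ be the union of all these directed matchings. With high probability, every set $Q$ with $|Q|\le N/2$ has at least $|Q|/2$ arcs of $H$ leaving it and at least $|Q|/2$ entering it. The strategy takes time $O(N\log^5m)$.
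\end{lemma}

\section{The Batched Repair Framework}\label{sec:framework}

Let $G$ be a graph with $N$ ports, $0<N\le 2m$, and no isolated vertices. We describe a data structure that maintains a \emph{core} $X$, initially all vertices, while $G$ undergoes deletions. The edges and ports of the current graph $G[X]$ are \emph{live}, and all others are \emph{dead}. Degrees and volumes without a subscript refer to the current $G[X]$.

To \emph{peel} a cut $(S,X\setminus S)$ of $G[X]$ means to add the edges from $S$ to $X\setminus S$ to $E^r$ and to remove the side of smaller volume from $X$. A vertex that has no live port leaves $X$ at once as a singleton. We write
\[
t=\text{number of live edges deleted so far},\qquad P=\text{total volume of the cuts peeled so far}.
\]
Peeling a cut of volume $s$ kills at most $s$ edges and at least $s$ ports. Hence $P\le N$, and at most $P+t$ edges are dead.

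\begin{lemma}\label{lem:peel}
There are $\Delta=\Theta(\log^3m)$ and $\gamma=\Theta(\log^4m)$ such that, for every $\eps\in(0,1]$, a data structure $\Peel(G,\eps)$ has the following properties. It processes deletions until it \emph{retires}, which may already happen during initialization. It peels only $\eps$-sparse cuts, and only when $\vol(X)\ge N/2$. After the initialization and after each deletion:
\begin{enumerate}
\item\label{it:witness} If it has not retired, then $\vol(X)\ge N/2$, and it stores a graph $W$ on $X$ with an embedding into $G[X]$ of congestion at most $\gamma/\eps$. We have $\deg\le\deg_W\le\Delta\cdot\deg$ and, with high probability,
\[
e_W(S,X\setminus S)\ge\tfrac14\min\{\vol(S),\vol(X\setminus S)\}\qquad\text{for all }S\subseteq X.
\]
\item\label{it:retire} If it has retired, then $N=O((P+t/\eps)\log^5m)$.
\item\label{it:time} It has spent time $O(N\log^5m/\eps)$ on a first step of the initialization, and $O((P+t/\eps)\log^7m/\eps)$ on everything since.
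\end{enumerate}
\end{lemma}

\subsection{Serving One Batch}

All paths come from one static subroutine, which is push-relabel with bounded height \cite{GT88,HRW20}.

\begin{lemma}\label{lem:route}
Let $G$ have at most $m$ edges and no isolated vertices, and let $\eps\in(0,1]$ and $a\ge1$. Let $R$ be a set of \emph{requests}, each located at a port, with at most $a$ per port. Let $Z$ be a set of at least $|R|$ ports, the \emph{targets}. A deterministic algorithm $\Route$ \emph{serves} some of the requests, by giving each a link from its port to a target. These links end at distinct targets and have congestion at most $3a/\eps$. If $u\ge1$ requests stay unserved, it also returns an $\eps$-sparse cut of volume $s\ge u/(3a)$.

The time is $O(e(G)\log m/\eps)$, and it is $O(|R|\log m/\eps)$ if $Z$ consists of all ports.
\end{lemma}

\begin{proof}
Let $C=\lceil2a/\eps\rceil\le3a/\eps$ and $h=\lceil6\ln(2m)/\eps\rceil$. We keep an integral flow $f$ and levels $\ell(v)$, all initially zero. An edge $e=(v,w)$ gives a residual arc $v\to w$ if $f(e)<C$, and a residual arc $w\to v$ if $f(e)>0$. For one request after another, put a token on its vertex. Until the token stops, apply the first rule that fits its current vertex $v$.
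\begin{enumerate}
\item If $v$ has an unclaimed target, the token claims it and stops.
\item If $\ell(v)=h$, the token stops and is \emph{stuck}.
\item If there is a residual arc $v\to w$ with $\ell(w)=\ell(v)-1$, move the token along it and change $f$ by one unit accordingly.
\item Increase $\ell(v)$ by one.
\end{enumerate}
The rules preserve two invariants: no residual arc descends by more than one level, and all unclaimed targets are on level $0$. At the end, decompose $f$ into $|R|$ simple paths that pair the starting positions of the tokens with their final positions, and discard cycles. A request is served if its path is paired with a claimed target. So $u$ is the number of stuck tokens.

\emph{The cut.} Suppose $u\ge1$. For $1\le i\le h$ let $S_i=\{v:\ell(v)\ge i\}$. Let $s_i$ be the volume of the cut $(S_i,\bar S_i)$, and let $z_i$ be the number of edges between levels $i$ and $i-1$, in either direction. Apart from these $z_i$ edges, all edges leaving $S_i$ are saturated and all edges entering it carry no flow. Thus the net flow out of $S_i$ is at least $C(e_G(S_i,\bar S_i)-z_i)$.

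This net flow is at most $a\vol_G(S_i)-u$, since the stuck tokens end in $S_i$. It is also at most $\vol_G(\bar S_i)-u$, since every token that ends in $\bar S_i$ claims a target there, and at least $u$ targets on level $0$ stay unclaimed. Together,
\[
u+C\cdot e_G(S_i,\bar S_i)\le a s_i+Cz_i .
\]
If $z_i\le\eps s_i/2$, the right side is at most $C\eps s_i\le3as_i$, and $(S_i,\bar S_i)$ is the desired cut.

Suppose instead that $z_i>\eps s_i/2$ for all $i$. Levels $i$ and $i-1$ each have volume at least $z_i$. So if $S_i$ is the smaller side, adding level $i-1$ multiplies its volume by more than $1+\eps/2$. Otherwise, adding level $i$ does the same to $\bar S_i$. Both $S_h$ and $\bar S_1$ have volume at least $1$. Hence each case occurs for fewer than $\ln(2m)/\ln(1+\eps/2)\le h/2$ indices, a contradiction.

\emph{The time.} Let $F$ be the set of vertices with positive final level. Only these vertices are ever scanned for Rule~3. An arc out of $v$ that does not fit Rule~3 cannot start to fit before $\ell(v)$ grows, since new residual arcs ascend. So one pass over the edges of $v$ per level suffices, and scanning costs $O(h\vol_G(F))$.

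The level of the moving token starts at $h$ or below, falls with each move, and rises only by Rule~4. So there are at most $h|R|+h|F|$ moves, which also bounds $\sum_ef(e)$ and thereby the cost of the decomposition. All $z_i$ and $s_i$ can be read off the edges at $F$. The smaller side of the cut can be listed in time $O(\vol_G(F))$, because $S_i\subseteq F$. The total is $O(h(|R|+\vol_G(F)))$, including the time to reset all variables that were touched. Finally, if all ports are targets, then all ports in $F$ are claimed, and so $\vol_G(F)\le|R|$.
\end{proof}

\subsection{The Data Structure}

We now describe $\Peel(G,\eps)$. Let $T$ be as in Lemma~\ref{lem:game}, and set
\[
L=\lceil\log_2(2m)\rceil,\qquad K=8L,\qquad\Delta=2T+2TK+2L,\qquad\gamma=6T+6LTK.
\]

\paragraph{Embedding $H$.} The first step is to play the game of Lemma~\ref{lem:game} on the $N$ ports. To obtain the matching from $A$ to $\bar A$, call $\Route$ with one request at each port of $A$, targets $\bar A$, and $a=1$. Each link that it returns becomes an arc of $H$. Match the remaining ports of $A$ arbitrarily to the unused targets; these arcs have no link and are \emph{broken} from the start. The matching from $\bar A$ to $A$ is obtained in the same way. The graph $G$ does not change during the game, and $H$ does not change afterwards. Every port is the tail of $T$ arcs and the head of $T$ arcs.

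\paragraph{Requests.} An \emph{outgoing} request ($\sigma=+$) asks for a link from its port to any live port. An \emph{incoming} request ($\sigma=-$) asks for a link in the opposite direction. For each $\sigma$ we keep a queue $U_\sigma$ of waiting requests, a counter $k_\sigma$ that starts at $0$, and batches $B_{\sigma,0},\dots,B_{\sigma,L-1}$ of served requests with their links.

A link \emph{breaks}, and is discarded, as soon as one of its edges or one of its two end ports dies. If it belongs to an arc of $H$, that arc is broken for good. Three rules apply at all times.
\begin{itemize}
\item For each broken arc $(p,q)$ of $H$, we once create $K$ outgoing requests at $p$ and $K$ incoming requests at $q$, and put them in their queues.
\item When the link of a request breaks, the request returns from its batch to its queue.
\item Requests at dead ports are thrown away.
\end{itemize}

\paragraph{Updates.} If some calls during the game returned cuts, we peel one of largest volume and ignore the others. We finish the initialization by calling $\Repair$ (Algorithm~\ref{alg:repair}). To process a deletion, we remove the edge and call $\Repair$ again. The graph $W$ has one edge for each current link, from its first vertex to its last, embedded along that link.

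\begin{algorithm}[H]
\caption{$\Repair()$}\label{alg:repair}
\begin{algorithmic}[1]
\While{$\vol(X)\ge N/2$ and $k_++k_-<N/2$}
\State If both queues are empty, \Return.
\State Take a request $r$ out of a non-empty queue $U_\sigma$.
\State Increment $k_\sigma$, and let $2^j$ be the largest power of two dividing $k_\sigma$.
\State $R\gets\{r\}\cup B_{\sigma,0}\cup\dots\cup B_{\sigma,j-1}$. Empty these batches and discard their links.
\State Call $\Route$ on $R$ in $G[X]$, reversed if $\sigma=-$, with $a=TK$ and all live ports as targets.
\State Put the served requests into $B_{\sigma,j}$ and the unserved ones into $U_\sigma$.
\State If $\Route$ returned a cut, peel it.
\EndWhile
\State Retire.
\end{algorithmic}
\end{algorithm}

For $\sigma=-$, the links and the cut are reversed back, so that they are links and an $\eps$-sparse cut of $G[X]$. By induction, $|B_{\sigma,j}|\le2^j$, and $B_{\sigma,j}$ is empty whenever bit $j$ of $k_\sigma$ is zero. Thus $|R|\le2^j\le k_\sigma\le N/2\le\vol(X)$, and $L$ batches suffice. A port has at most $TK$ requests in each direction. So every call to $\Route$ meets the assumptions of Lemma~\ref{lem:route}.

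\subsection{Proof of Lemma~\ref{lem:peel}}

It is immediate from the algorithm that only $\eps$-sparse cuts are peeled, and only when $\vol(X)\ge N/2$. The rest follows from three claims.

\begin{claim}\label{cl:load}
At all times, each port carries at most $\Delta$ ends of links, and the congestion of all links is at most $\gamma/\eps$.
\end{claim}
\begin{proof}
A port is an end of $2T$ arcs of $H$, has at most $2TK$ requests, and is a target at most once in each of the $2L$ batches. Each of the $2T$ matchings has congestion at most $3/\eps$, and each batch at most $3TK/\eps$.
\end{proof}

\begin{claim}\label{cl:expand}
Suppose that $H$ expands as in Lemma~\ref{lem:game} and that both queues are empty. If $S\subseteq X$ and $\vol(S)\le\vol(X)/2$, then at least $\vol(S)/4$ edges of $W$ leave $S$, and at least $\vol(S)/4$ enter it.
\end{claim}
\begin{proof}
Let $Q$ be the set of live ports in $S$, so $|Q|=\vol(S)\le N/2$. At least $|Q|/2$ arcs of $H$ leave $Q$. An unbroken one ends at a live port outside $Q$, and so gives an edge of $W$ that leaves $S$. If there are $|Q|/4$ of these, we are done.

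Otherwise at least $|Q|/4$ of the arcs are broken. They have created at least $K|Q|/4=2L|Q|$ outgoing requests in $Q$, and all of these are served. Each of the $L$ outgoing batches has at most $|Q|$ links that end in $Q$. So at least $L|Q|$ links leave $S$. The argument for entering edges is symmetric.
\end{proof}

When $\Repair$ returns without retiring, the queues are empty and $\vol(X)\ge N/2$. Every live port is then the start of some link: any arc leaving it either has a link or has created requests there. Hence $\deg_W\ge\deg$, and the two claims give the rest of Item~\ref{it:witness}.

\begin{claim}\label{cl:count}
The total number of insertions into the queues is $O((P+t/\eps)\log^5m)$.
\end{claim}
\begin{proof}
We first count broken links, using Claim~\ref{cl:load}. A deletion breaks at most $2\Delta+\gamma/\eps$ links. Peeling a cut of volume $s$ kills at most $2s$ ports, which breaks at most $2s\Delta$ links. Any other link that breaks starts and ends outside the peeled side and visits that side. It therefore crosses the cut in both directions, and so it uses one of the at most $\eps s$ edges added to $E^r$. There are at most $\eps s\cdot\gamma/\eps=\gamma s$ such links.

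In total, at most $(2\Delta+\gamma)(P+t/\eps)$ links break. By Lemma~\ref{lem:route} and our choice of the largest cut, at most $2T\cdot3P$ arcs are broken from the start. Each of these events causes at most $2K$ insertions. The only other insertions are requests left unserved in $\Repair$, and by Lemma~\ref{lem:route} there are at most $3TK\cdot P$ of them.
\end{proof}

Each increment of a counter removes a request from a queue, so the claim also bounds $k_++k_-$. At retirement, either $k_++k_-\ge N/2$, or $\vol(X)<N/2$ and hence $N<4(P+t)$. This proves Item~\ref{it:retire}.

For Item~\ref{it:time}, the game and its $2T$ calls to $\Route$ take time $O(N\log^5m/\eps)$. An iteration of $\Repair$ with index $j$ spends time $O(2^j\log m/\eps)$ on routing. For each $\sigma$, there are at most $k_\sigma/2^j$ such iterations. The sum is $O(L(k_++k_-)\log m/\eps)=O((P+t/\eps)\log^7m/\eps)$.

To detect broken links, each edge and each port keeps a list of the links that have used it, and each port lists its requests. Discarding a link takes constant time: we mark it and remove its edge from $W$. A list is read only once, when its owner dies. Entries made after the game are charged to their creation. The game makes $O(\gamma/\eps)$ entries per edge and port, and at most $P+t$ edges die, so reading these entries is within the bound as well. \qed

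\section{Directed Expander Decompositions via Batched Repair}\label{sec:decomp}

We use $\Peel$ twice, with two sparsity thresholds. The larger threshold produces expanders. With the smaller one, $\Peel$ then has nothing to peel from these expanders until enough deletions have occurred to pay for it.

\subsection{Static Expander Decomposition}

\begin{lemma}\label{lem:static}
Let $G$ have $N_0\le2m$ ports and $O(N_0)$ vertices, and let $\eps\in(0,1]$. In time $O(N_0\log^{11}m/\eps)$, an algorithm $\Decompose(G,\eps)$ repeatedly splits parts along $\eps$-sparse cuts and splits off isolated vertices. With high probability, all final parts are $\eps/(4\gamma)$-expanders.
\end{lemma}
\begin{proof}
Split off the isolated vertices, and initialize $\Peel$ with parameter $\eps$ on the rest, if any. Recurse on each peeled side. If the instance has retired, recurse on its core too; by Item~\ref{it:retire} with $t=0$, something was peeled in this case. Otherwise output the core, which is an $\eps/(4\gamma)$-expander by Item~\ref{it:witness}.

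By Fact~\ref{fact:halving}, the values $P$ of all instances sum to $O(N_0\log m)$. By Item~\ref{it:retire}, the values $N$ of the retired instances therefore sum to $O(N_0\log^6m)$. Those of the other instances sum to at most $2N_0$, since their cores are disjoint and have volume at least $N/2$. Summing Item~\ref{it:time} gives the time bound.
\end{proof}

\subsection{Dynamic Expander Decomposition}

\begin{lemma}\label{lem:prune}
If $G$ is initially an $8\eps$-expander, then $\Peel(G,\eps)$ satisfies $P\le t/\eps$ at all times.
\end{lemma}
\begin{proof}
Assume $P>0$. Call a peeled side an \emph{out-side} if the edges leaving it were added to $E^r$, and an \emph{in-side} if the edges entering it were. By symmetry, assume that the out-sides contribute at least $P/2$ to $P$, and let $A$ be their union. The side that stayed in $X$ at the latest cut is disjoint from $A$ and had volume at least $N/4\ge P/4$. So in the initial graph, the cut $(A,\bar A)$ has volume at least $P/4$, and at least $2\eps P$ edges leave $A$.

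Each such edge $(v,w)$ is now dead. Unless it died by deletion, it died when exactly one of its ends was peeled off. If this end was $v\in A$, the edge left an out-side. If it was $w\notin A$, the edge entered an in-side. In both cases the edge was added to $E^r$, which has received at most $\eps P$ edges from this instance. Hence $2\eps P\le t+\eps P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps_1=32\gamma\phi$. Choose $c$ small enough that $\eps_1\le1$ and $\psi\le1/(4\Delta)$.

\emph{The algorithm.} The procedure $\Install(Y)$ runs $\Decompose(G[Y],\eps_1)$. For each resulting part $X$ that contains an edge, it then starts an instance $\Peel(G[X],\phi)$. These parts are $8\phi$-expanders. So by Lemma~\ref{lem:prune} and Item~\ref{it:retire}, the new instances neither peel nor retire during initialization. If $Y$ is a peeled side or a core of volume $s$, or the vertex set of a graph with $s$ ports and no isolated vertices, the procedure takes time
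\[
O(s\log^{11}m/\eps_1+s\log^5m/\phi)=O(s\log^7m/\phi).
\]

Initially we call $\Install$ on all vertices. A deleted edge that joins two parts is just removed, also from $E^r$. A deleted edge inside a part is passed to the instance of that part. When the instance has finished, we call $\Install$ on each side that it has just peeled, and on its core if it has retired. Whenever the number of edges has halved since the last start, we restart on the non-isolated vertices with $E^r=\emptyset$.

\emph{Witnesses.} After each update, every part is an edgeless singleton, which has a trivial witness, or the core of an instance that has not retired. In the second case, Item~\ref{it:witness} gives $\deg\le\deg_W\le\deg/\psi$ and
\[
e_W(S,X\setminus S)\ge\frac{1}{4\Delta}\min\{\vol_W(S),\vol_W(X\setminus S)\}\qquad\text{for all }S\subseteq X.
\]
So $W$ is a $\psi$-expander. Its embedding has congestion at most $\gamma/\phi=\psi/\phi'$, where $\phi'=\phi\psi/\gamma=\Omega(\phi\psi/\log^4m)$. Thus it is a $(\phi',\psi)$-witness.

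\emph{The set $E^r$.} When a part $X$ is split along $(S,X\setminus S)$, replace it in the order by $X\setminus S$ followed by $S$. The new backward edges are exactly those added to $E^r$. A vertex that is split off because it is isolated in its part goes next to that part. This maintains the order required by Definition~\ref{def:ed}. All cuts are $\eps_1$-sparse, and the graph had at most $2e(G)$ edges at the last start. By Fact~\ref{fact:halving},
\[
|E^r|=O(\eps_1\, e(G)\log m)=O(\phi\, e(G)\log^5m)=O(\log^9m/\psi)\cdot\phi'\cdot e(G).
\]

\emph{Time.} Initialization takes time $O(m\log^7m/\phi)$, and each restart costs $O(\log^7m/\phi)$ per deletion since the previous start. Now consider an instance started by $\Install$ that has received $t$ deletions. By Lemma~\ref{lem:prune}, it has $P\le t/\phi$. Its own work since it was started is $O(t\log^7m/\phi^2)$ by Item~\ref{it:time}, and installing its peeled sides costs the same. If it has retired, then $N=O(t\log^5m/\phi)$ by Item~\ref{it:retire}, so installing its core costs $O(t\log^{12}m/\phi^2)$. Each deletion goes to at most one instance, and summing over the instances gives the bound.

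\emph{Probability.} Only the games use randomness, and there are polynomially many of them in $m$. Each is played within a single update and uses fresh random bits. So Lemma~\ref{lem:game} applies to each game whatever the adversary has seen before, and a union bound completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Previous Work}\label{sec:prev}

\paragraph{Static Directed Expander Decompositions.} Fleischmann, Li and Li \cite{FLL25} obtain $\phi$-expanders with $O(\phi m\log^3n)$ removed edges in time $O(m\log^4n/\phi)$ on $n$-vertex graphs. They develop a non-stop directed cut-matching game and trim its output with push-pull-relabel. Vaughn \cite{Vau26} reduces the number of removed edges to $O(\phi m\log^2n)$ with a new cut player. Both papers also handle capacities, which we do not, and their static bounds have fewer logarithmic factors than ours. Neither maintains the decomposition under deletions.

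\paragraph{Repairing a Witness.} Placing flow demands at the ends of broken witness edges, and the case distinction in Claim~\ref{cl:expand}, are due to \cite{HKPW23}. Keeping the original witness fixed, and bounding the peeled volume through the initial expansion as in Lemma~\ref{lem:prune}, follow \cite{SP25}. The trimming step of \cite{Vau26} also groups the removed sets by the direction of their sparse cuts. Arcs that are broken from the start are the fake edges of \cite{CGL20}. Ports play the role of the subdivision vertices in \cite{RST14,SW19}; for us they keep the degrees of $W$ tied to the current degrees. Fact~\ref{fact:halving} is folklore.

\paragraph{Batching in Dynamic Graphs.} Expander pruning by batches of deletions appears in \cite{NSW17,BPS20,HKPW23}, with a multiplicative loss per level. The closest precedent for our scheme is \cite{MPS25}, which builds on \cite{CMPS25}. It adds up $O(\log m)$ batched flows with only polylogarithmic loss, in order to prune undirected expanders in worst-case time. Its counter advances with the deletions. Ours advances with the requests, including those that return after their paths break, and Claim~\ref{cl:count} charges them to the peeled volume. This is what lets static flows replace push-pull-relabel in directed graphs.

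\subsection{The Cut-Matching Game}\label{sec:game}

For completeness, we give the argument of \cite{KRV09,Lou10}.

\begin{proof}[Proof of Lemma~\ref{lem:game}]
The two matchings of round $i$ form a permutation $\pi_i$ that swaps the two halves. Let $F_0$ be the $N\times N$ identity matrix. Let row $p$ of $F_i$ be the average of rows $p$ and $\pi_i(p)$ of $F_{i-1}$. Each $F_i$ is doubly stochastic. Let $M_i$ be $F_i$ with $1/N$ subtracted from every entry, and let $\Phi_i$ be the sum of the squared entries of $M_i$.

In round $i$, the strategy draws $r\in\{-1,1\}^N$ uniformly and lets $A$ consist of the $N/2$ smallest coordinates of $F_{i-1}r$. This vector is computed by $i-1$ averaging steps on numbers with $O(T)$ bits. All rounds together take time $O(NT^2\log m)=O(N\log^5m)$.

\emph{Mixing.} Fix the history before round $i$, and let $u_p$ be row $p$ of $M_{i-1}$. The vector $x=M_{i-1}r$ is a shift of $F_{i-1}r$, and its coordinates sum to zero. So some number $\mu$ lies between $x_p$ and $x_{\pi_i(p)}$ for every $p$, whichever matchings are returned, and
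\[
\sum_p(x_p-x_{\pi_i(p)})^2\ge2\sum_p(x_p-\mu)^2\ge2\|x\|^2 .
\]
Let $\lambda=2\ln(4N^3)$. By Hoeffding's inequality and a union bound, $(x_p-x_q)^2\le\lambda\|u_p-u_q\|^2$ for all $p,q$, except with probability $1/(2N)$. The parallelogram law gives
\[
\Phi_{i-1}-\Phi_i=\frac14\sum_p\|u_p-u_{\pi_i(p)}\|^2 .
\]
This is never negative, and outside the exceptional event it is at least $\|x\|^2/(2\lambda)$. We have $\mathbb E\|x\|^2=\Phi_{i-1}$, and always $\|x\|^2\le N\Phi_{i-1}$. So the exceptional event contributes at most $\Phi_{i-1}/2$ to this expectation, and the expected decrease is at least $\Phi_{i-1}/(4\lambda)$. Since $\Phi_0\le N$, Markov's inequality gives $\Phi_T\le1/16$ with high probability for a suitable $T=\Theta(\log^2m)$.

\emph{Expansion.} Let $|Q|\le N/2$ and $y_i=F_i\mathbf 1_Q\in[0,1]^N$, and write $y_i(Q)=\sum_{p\in Q}y_i(p)$. Then $y_0(Q)=|Q|$, while
\[
y_T(Q)=\frac{|Q|^2}{N}+\mathbf 1_Q^\top M_T\mathbf 1_Q\le\frac{|Q|}2+|Q|\sqrt{\Phi_T}\le\frac34|Q| .
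\]
In round $i$ the sum falls by $\frac12\bigl(y_{i-1}(Q)-y_{i-1}(\pi_i(Q))\bigr)\le\frac12|Q\setminus\pi_i(Q)|$. The number $|Q\setminus\pi_i(Q)|$ counts the arcs of round $i$ that enter $Q$, and equally many leave $Q$ because $\pi_i$ is a permutation. Summing over the rounds gives at least $|Q|/2$ arcs in each direction.
\end{proof}

\end{document}
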